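\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\av}{av}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\darg}{darg}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spe}{sp}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
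\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{\bf Example}

\begin{document}

\title[Goncharov and Beilinson elements in $K_4$]{Goncharov and Beilinson elements in $K_4$ of modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 19F27; Secondary 11F67, 11G16, 11G55, 19E15}
\keywords{Motivic cohomology; Eisenstein symbols; modular units; regulators; $L$-functions}

\begin{abstract}
We prove Brunault's conjecture that his polylogarithmic classes in $K_4$ of the modular curve $Y(N)$ are $\pm N^2/3$ times the Beilinson elements.
This lifts to motivic cohomology a comparison of regulator integrals which Brunault and Zudilin obtained for generic parameters.
The proof rests on an identity between symbols attached to four torsion points of an elliptic curve.
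We also evaluate the Goncharov regulator integral for all parameters; in the new cases, trilogarithms of cyclotomic numbers appear next to the $L$-value.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to identify two families of elements of the group $H^2_{\mathcal M}(Y(N),\Q(3))\cong K_4^{(3)}(Y(N))$, where $Y(N)$ is the modular curve over $\Q$ of full level $N\ge3$.
Both are indexed by pairs $a,b$ in $T=(\frac1N\Z/\Z)^2$, which we regard as the group of $N$-torsion sections of the universal elliptic curve $\pr\colon\mathcal E\to Y(N)$. We put $c=-a-b$ throughout.

The first family goes back to Beilinson \cite{Bei86}. From the Eisenstein symbols $\Eis^1(a)\in H^2_{\mathcal M}(\mathcal E,\Q(2))$, whose normalisation is recalled in Section~\ref{sec Eis}, one forms
\[
\Eis^{0,0,1}(a,b)=\pr_*\bigl(\Eis^1(a)\cup\Eis^1(b)\bigr).
\]
The second family is due to Brunault \cite{Bru20}. Using the Siegel units $g_a$ and cross-ratios of division values of the $\wp$-function, he writes down a cocycle $\tilde\xi(a,b)$ in Goncharov's complex of weight $3$. De Jeu's map \cite{Jeu95,Jeu96,Jeu00} turns it into a class $\xi(a,b)$. Such cocycles are the ones that occur in Mahler measure computations \cite{Bru23}. On numerical grounds, Brunault conjectured that $\xi(a,b)=\pm\frac{N^2}3\Eis^{0,0,1}(a,b)$ \cite[Conjecture~1.3]{Bru20}.

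The closest result known to us is that of Brunault and Zudilin \cite{BZ23}. They consider the Goncharov and Beilinson regulator integrals along the imaginary axis,
\[
\cG(a,b)=\int_0^\infty r_3(2)(\tilde\xi(a,b))
\quad\text{and}\quad
\mathcal B(a,b)=\int_0^\infty\Eis^{0,0,1}_{\mathcal D}(a,b),
\]
for pairs $(a,b)$ which are \emph{generic}, in the sense that no coordinate of $a$, $b$ or $c$ vanishes. They express $\cG(a,b)$ through an $L$-value, and deduce from Wang's evaluation of $\mathcal B(a,b)$ \cite{Wan20} that $\cG(a,b)-\frac{N^2}6\mathcal B(a,b)$ is an explicit rational multiple of $\zeta(3)$. Both the conjecture and the non-generic integrals are left open in \cite[Section~11]{BZ23}. Note that the regulator is not known to be injective, so an equality of regulators does not settle the conjecture.

We solve both problems. In Section~\ref{sec prim} we describe De Jeu's map, as well as the push-forward of a cup product on a curve, in terms of primitives of symbols in a cochain algebra. In Section~\ref{sec ell} we apply this to an elliptic curve and obtain an identity depending on four torsion points. Section~\ref{sec tri} rewrites $\tilde\xi(a,b)$ in the same terms, and Section~\ref{sec comp} derives the conjecture from two specialisations of the identity. The non-generic regulator integrals are the subject of Section~\ref{sec reg}.

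Our first main result is the following.

\begin{thm}\label{main 1}
For every $N\ge3$ and all $a,b\in T$, we have
\[
\xi(a,b)=\pm\frac{N^2}3\Eis^{0,0,1}(a,b)\qquad\text{in }K_4^{(3)}(Y(N)).
\]
The sign does not depend on $N$, $a$ or $b$.
\end{thm}

The sign is a matter of convention, since De Jeu's map is itself defined up to sign.

The second result requires some notation. Put $e(z)=e^{2\pi iz}$ and $q^n=e(n\tau)$. Let $B_k$ be the periodic Bernoulli functions on $\R/\Z$, with $B_1(0)=0$. For $x\in(\Q/\Z)^2$, consider the weight $1$ Eisenstein series
\[
G_{x_1,x_2}(\tau)=-\mathbf 1_{x_1=0}\,B_1(x_2)-\mathbf 1_{x_2=0}\,B_1(x_1)
+\sum_{\substack{m,n>0\\(m,n)\equiv x\bmod1}}q^{mn}
-\sum_{\substack{m,n>0\\(m,n)\equiv-x\bmod1}}q^{mn},
\]
and set $P_{a,b}=G_{a_1,b_2}G_{b_1,-a_2}+G_{a_1,-b_2}G_{b_1,a_2}$. For $P=\sum_{n\ge0}p_nq^n$, with rational exponents $n$, let $L(P,s)=\sum_{n>0}p_nn^{-s}$. We also need the single-valued trilogarithm
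\[
\cL_3(z)=\re\bigl(\Li_3(z)-\log|z|\Li_2(z)\bigr)-\tfrac13\log^2|z|\log|1-z|,
\]
which is continuous on $\p^1(\C)$ and vanishes at $0$ and $\infty$, and its restriction to the unit circle, $\lambda(t)=\cL_3(e(t))=\sum_{m\ge1}\cos(2\pi mt)/m^3$. Define
\[
\kappa(a,b)=-\frac{\zeta(3)}4\bigl(B_2(a_1)+B_2(b_1)+4B_1(a_1)B_1(b_1)\bigr)+\kappa'(a,b),
\]
where $\kappa'(0,0)=0$ and otherwise
\[
\kappa'(a,b)=\begin{cases}
0&\text{if }a_1,b_1,c_1\ne0,\\[2pt]
\frac14\bigl(B_2(b_1)-\frac16\bigr)\lambda(a_2)&\text{if }a_1=0\ne b_1,\\[2pt]
\frac14\bigl(B_2(a_1)-\frac16\bigr)\lambda(b_2)&\text{if }b_1=0\ne a_1,\\[2pt]
B_1(b_1)^2\lambda(c_2)&\text{if }c_1=0\ne b_1,\\[2pt]
\cL_3\Bigl(\frac{1-e(b_2)}{1-e(-a_2)}\Bigr)+\frac14\bigl(\lambda(a_2)+\lambda(b_2)-\lambda(c_2)-\zeta(3)\bigr)&\text{if }a_1=b_1=0.
\end{cases}
\]
Finally, let $\sigma=(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix})$, so that $a\sigma=(a_2,-a_1)$.

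\begin{thm}\label{main 2}
For all $a,b\in T$, we have
\begin{equation}\label{eq main 2}
\cG(a,b)=3\pi^2L'(P_{a,b},-1)+\kappa(a,b)-\kappa(a\sigma,b\sigma).
\end{equation}
In particular, $\cG(a,b)=\frac{N^2}6\mathcal B(a,b)+\kappa(a,b)-\kappa(a\sigma,b\sigma)$ whenever $a,b\ne0$.
\end{thm}

For generic pairs these are Theorems 1 and 2 of \cite{BZ23}, where the Eisenstein series are written in the variable $N\tau$. We use the generic case to prove the others. A plain passage to the limit is not possible, because $\cG$ turns out to have poles along the boundary of the generic region (Corollary~\ref{cor pole}). The proof of Theorem~\ref{main 1} does not depend on \cite{BZ23}.

Several ideas in that proof come from earlier work. The map $\varphi$ of Section~\ref{sec prim} is an abstract form of the map to Bloch's cycle complex studied by Gangl and M\"uller-Stach \cite{GM99}. The trace $h$ of Section~\ref{sec ell} plays the part of the homotopy in Goncharov's strong reciprocity law, proved by Rudenko \cite{Rud21} and Bolbachan \cite{Bol23}. The elements $\theta(x,y,z)$, and the device of averaging over torsion points, are modelled on Goncharov's treatment of the $3$-term relation in $K_2$ \cite{Gon08}. The shape of the four-point identity was suggested by his cobracket formula for correlators \cite{Gon19}.

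\section{Primitives of symbols}\label{sec prim}

\subsection{The cochain algebra}

Our schemes are smooth over a field of characteristic zero, or localisations of such. We abbreviate $H^i(X,n)=H^i_{\mathcal M}(X,\Q(n))$ and $\Lambda^n(X)=\bigwedge^n(\cO(X)^\times\otimes\Q)$. Until the end of Section~\ref{sec comp}, the algebra $\Lambda(X)=\bigoplus_n\Lambda^n(X)$ is written additively, and the sign $\wedge$ is mostly omitted.

We use the standard formalism of rational motives \cite[Section~14]{CD19}. The isomorphism $H^i(X,n)\cong K^{(n)}_{2n-i}(X)$ comes from a multiplicative decomposition of the rational $K$-theory spectrum \cite{Rio10,CD19}. It therefore applies also to relative groups and to groups with supports.

The complexes $R\Gamma(X,\Q(n))$, $n\ge0$, form a presheaf of $E_\infty$-algebras. Since
\[
\tau_{\le1}R\Gamma(X,\Q(1))=\Lambda^1(X)[-1],
\]
this presheaf receives a map from $\Lambda$, the free commutative algebra on $\Lambda^1[-1]$. Over $\Q$, such a diagram can be replaced by a strictly commutative one \cite[Section~7.1.4]{Lur17}. We thus fix a presheaf $\cA=\bigoplus_{n\ge0}\cA(\,\cdot\,,n)$ of graded-commutative differential algebras computing motivic cohomology, together with a map of algebras $\Lambda\to\cA$ which sends $\Lambda^n$ to cocycles of degree $n$ and weight $n$. This is done on smooth $\Q$-schemes and extended by filtered colimits. The map $\Lambda\to\cA$ is suppressed from the notation.

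\begin{definition}
For $n\ge1$, let $\cP_n(X)$ be the space of pairs $(\beta,\omega)$, where $\omega\in\Lambda^n(X)$ and $\beta\in\cA^{n-1}(X,n)/d\cA^{n-2}(X,n)$ satisfy $d\beta=\omega$. Put $\delta(\beta,\omega)=\omega$.
\end{definition}

By construction there is an exact sequence
\begin{equation}\label{eq P}
0\longrightarrow H^{n-1}(X,n)\longrightarrow\cP_n(X)\stackrel{\delta}{\longrightarrow}\Lambda^n(X)\longrightarrow H^n(X,n).
\end{equation}
In particular $\cP_1=0$. An element $\omega'\in\Lambda^m(X)$ acts on both sides, by
\[
(\beta,\omega)\,\omega'=(\beta\omega',\omega\omega'),\qquad
\omega'\,(\beta,\omega)=((-1)^m\omega'\beta,\omega'\omega).
\]
The map $\delta$ is linear for both actions, and the two actions agree on $\cP_2$.

If $V$ is a non-empty open subset of an affine space over $\Q$, then $H^1(V,2)=K_3^{(2)}(\Q)=0$, so $\delta$ is injective on $\cP_2(V)$. Hence there is a unique element $[u]$ of $\cP_2(\p^1_\Q\setminus\{0,1,\infty\})$ with $\delta[u]=u\wedge(1-u)$, where $u$ is the coordinate. By pull-back we get $[u]\in\cP_2(X)$ whenever $u$ and $1-u$ are units on $X$. The same uniqueness gives $[1-u]=[1/u]=-[u]$ and the $5$-term relation.

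For a field $F$, let $\mathrm B_2(F)$ be the $\Q$-vector space on symbols $\{u\}_2$ modulo the $5$-term relations. We obtain a linear map
\[
\varphi\colon\mathrm B_2(F)\otimes F^\times\longrightarrow\cP_3(F),\qquad\{u\}_2\otimes v\longmapsto[u]\,v.
\]
By \eqref{eq P}, it sends the degree $2$ cocycles of Goncharov's complex to $H^2(F,3)$.

\subsection{De Jeu's map}

We recall the construction from \cite[Section~3]{Jeu95} and \cite[Section~2]{Jeu00}. Let $X=\p^1_F\setminus\{1\}$, with coordinate $t$, and let $\square=\{0,\infty\}$. For a sufficiently large finite set $S\subset F\setminus\{0,1\}$, put $X_S=X\setminus S$.

The relative group $H^2(X_S;\square,2)$ contains elements $[u]_2$ for $u\in S$. They are pulled back from the base $\p^1_\Q\setminus\{0,1,\infty\}$, and the only residue of $[u]_2$ is $(1-u)^{-1}$, at $t=u$. Let $I$ be the subspace $F^\times\cup H^1(X_S;\square,1)$. De Jeu's group $\widetilde M_2(F)$ is the span of the $[u]_2$, taken modulo $I$ and modulo the elements $[u]_2+[1/u]_2$.

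A cocycle in $\mathrm B_2(F)\otimes F^\times$ is first mapped to $\widetilde M_2(F)\otimes F^\times$ by $\{u\}_2\mapsto[u]_2$. Its image is lifted to an expression $\sum_{v\in S}y_v\otimes v$, with $y_v$ in the span of $I$ and the $[u]_2$, in such a way that the residues $c_{uv}$ of $y_v$ at $t=u$ satisfy $c_{uv}=c_{vu}$. Then
\begin{equation}\label{eq alt}
\sum_{v\in S}\bigl(y_v|_{t_2=v}-y_v|_{t_1=v}\bigr)
\end{equation}
comes from a unique class of degree $4$ and weight $3$ on $(X^2;\square^2)$ with supports in the lines $t_i=v$. Forgetting the supports gives the value of De Jeu's map, in $H^4(X^2;\square^2,3)\cong H^2(F,3)$. The last isomorphism involves a choice of sign.

\begin{pro}\label{pro DJ}
On cocycles, De Jeu's map is equal to $\pm2\varphi$, with a universal sign.
\end{pro}

\begin{proof}
The relative cohomology of $(X_S;\square)$ is computed by the mapping fibre of $\cA(X_S)\to\cA(F)^2$. The unit $k_u=(t-u)/(t-1)$ takes the values $u$ and $1$ at $t=0$ and $t=\infty$. So this fibre receives a map from the differential $\cA(F)$-module
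\[
\cK=\cA(F)k_0\oplus\bigoplus_{u\in S}\cA(F)k_u,\qquad dk_0=0,\quad dk_u=uk_0,
\]
where $k_0$, of degree $1$ and weight $0$, is up to sign the unit of the factor at $t=0$. By homotopy invariance $\cA(F)k_0$ computes the cohomology of $(X;\square)$, and by the Gysin sequence $\cK$ computes that of $(X_S;\square)$.

The same holds after base change. Thus $\cK\otimes_{\cA(F)}\cK$ computes the cohomology of $(X_S^2;\square^2)$, and its submodules $\cK\otimes k_0$, $k_0\otimes\cK$ and $\cA(F)k_0\otimes k_0$ correspond to $X_S\times X$, $X\times X_S$ and $X^2$. A class of degree $4$ supported on the lines is therefore given by a cochain $z\in\cK\otimes\cK$ of degree $3$ with $dz\in\cA(F)k_0\otimes k_0$. Up to universal signs, its component along $t_2=v$ is the coefficient of $k_v$ in the second factor, and forgetting the supports gives the class of $dz$.

Any $y\in H^2(X_S;\square,2)$ has a representative $\beta k_0+\sum_uc_uk_u$ with $c_u\in\Lambda^1(F)$, and the cocycle condition reads $d\beta=\sum_uc_u\wedge u$. As $H^0(F,1)=0$, the element
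\[
p(y)=\Bigl(\beta,\sum_uc_u\wedge u\Bigr)\in\cP_2(F)
\]
depends only on $y$. The space $I$ is spanned by classes $c'\sum_un_uk_u$ with $c'\in\Lambda^1(F)$ and $\sum_un_uu=0$, so $p(I)=0$. Moreover $p([u]_2)=\pm[u]$ with a universal sign, since this can be checked over $\p^1_\Q\setminus\{0,1,\infty\}$ after applying $\delta$. It follows that $\varphi$ maps our cocycle to $\pm\sum_vp(y_v)\,v$.

Now represent $y_v$ by $\beta_vk_0+\sum_uc_{uv}k_u$, and put
\[
z=\sum_{u,v}c_{uv}\,k_u\otimes k_v+\sum_v\beta_v\,(k_0\otimes k_v+k_v\otimes k_0).
\]
The component of $z$ along $t_2=v$ is $y_v$. Since the generators have odd degree and $c_{uv}=c_{vu}$, exchanging $t_1$ and $t_2$ changes $z$ into $-z$. We have
\[
d(k_u\otimes k_v)=u\,k_0\otimes k_v+v\,k_u\otimes k_0,\qquad
d(k_0\otimes k_v)=d(k_v\otimes k_0)=v\,k_0\otimes k_0,
\]
whence $dz=-2\sum_v\beta_vv\;k_0\otimes k_0$. So $z$ represents the class with supports attached to \eqref{eq alt}, and its image in $H^2(F,3)$ is $\pm2\sum_vp(y_v)\,v$.
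\end{proof}

\subsection{Residues}

Let $C$ be a smooth projective connected curve over an algebraically closed field $F$, with structure map $\pr$ and function field $K$. For $x\in C(F)$, let $\cO_x$ be the local ring and $\varpi$ a uniformiser. A bar denotes restriction to the point $x$. Every $\omega\in\Lambda(K)$ can be written uniquely as $\omega_0+\omega_1\varpi$ with $\omega_0,\omega_1\in\Lambda(\cO_x)$, and its tame symbol is $\partial_x\omega=\overline\omega_1$.

\begin{lem}\label{lem res}
There are linear maps $\partial_x\colon\cP_n(K)\to\cP_{n-1}(F)$, for $n\ge2$, with the following properties.
\begin{itemize}
\item[\textup{(i)}] $\partial_x(\omega'p)=\overline{\omega}'\,\partial_xp$ for $\omega'\in\Lambda(\cO_x)$.
\item[\textup{(ii)}] $\partial_x(p\,\varpi)=\overline p$ for $p\in\cP_{n-1}(\cO_x)$.
\item[\textup{(iii)}] If $p=(\beta,\omega)$ with $\omega\in\Lambda^n(\cO_x)$, then $\partial_xp$ is the image of the relative class defined by $(\beta,\omega)$ under the Gysin isomorphism $H^n_x(\cO_x,n)\cong H^{n-2}(F,n-1)$.
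\end{itemize}
\end{lem}

\begin{proof}
The cone of $\cA(\cO_x)\to\cA(K)$ is $\mathcal N=\cA(K)\oplus\cA(\cO_x)\nu$, where $\nu$ has degree $-1$ and $d\nu=1\in\cA(K)$. The localisation triangle $\Q\to j_*\Q\to i_*\Q(-1)[-1]$ of motives over $\cO_x$ shows that the Gysin isomorphism comes from the derived category of $\cA(\cO_x)$-modules. So there are quasi-isomorphisms of left $\cA(\cO_x)$-modules
\[
\mathcal N\stackrel{\rho}{\longrightarrow}\mathcal I\stackrel{\iota}{\longleftarrow}\cA(F)\mu,
\]
where $\mu$ is a closed generator of degree $1$ and weight $1$, and $\rho(\varpi)=\iota(\mu)+dk$ for some $k\in\mathcal I$. For $p=(\beta,\omega_0+\omega_1\varpi)\in\cP_n(K)$, put
\[
r(p)=\rho\bigl(\beta-(-1)^n\omega_0\nu\bigr)+(-1)^n\omega_1k.
\]
Then $d\,r(p)=\omega_1(\rho(\varpi)-dk)=\iota(\overline\omega_1\mu)$. As $\iota$ is a quasi-isomorphism, there is a cochain $\beta'$, unique up to a coboundary, such that $d\beta'=\overline\omega_1$ and $r(p)-\iota(\beta'\mu)$ is exact. We define $\partial_xp=(\beta',\overline\omega_1)$.

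Property (i) follows from $r(\omega'p)=(-1)^m\omega'r(p)$ for $\omega'$ of degree $m$. For $p=(\beta,\omega_1)$ as in (ii), we have $r(p\,\varpi)=\iota(\overline\beta\mu)+(-1)^nd(\beta k)$. Property (iii) is the case $\omega_1=0$ of the definition.
\end{proof}

We fix such maps for every $x$. For $p\in\cP_2(K)$, put $\spe_x(p)=\partial_x(p\,\varpi)\in\cP_2(F)$. Since $\partial_xp$ lies in $\cP_1(F)=0$, property (i) gives
\begin{equation}\label{eq sp}
\partial_x(p\,\omega)=\spe_x(p)\,\partial_x\omega\qquad(p\in\cP_2(K),\ \omega\in\Lambda(K)).
\end{equation}
By (ii), we have $\spe_x[u]=[u(x)]$ if $u(x)\ne0,1,\infty$. By (iii), $\partial_x$ vanishes on $\cP_n(\cO_x)$, so the sum $\partial=\sum_x\partial_x$ is well defined on $\cP_n(K)$. Also by (iii), $\partial_x$ is the usual residue on $\ker\delta=H^{n-1}(K,n)$. The sum of the usual residues vanishes, and therefore \emph{$\partial p$ depends only on $\delta p$}.

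\subsection{Cup products on a curve}

An element $\eps\in\Lambda^2(K)$ whose tame symbols all vanish defines a class in the subspace $H^2(C,2)$ of $H^2(K,2)$. We denote this class by the same letter.

\begin{pro}\label{pro cup}
Let $\eps,\eps'\in\Lambda^2(K)$ have vanishing tame symbols, and suppose that $\eps\eps'=\delta p$ with $p\in\cP_4(K)$. Then $\partial p=\pm\pr_*(\eps\cup\eps')$, with a universal sign.
\end{pro}

\begin{proof}
At a point $x$, write $\eps=\omega_0+\omega_1\varpi$. Since $\overline\omega_1=0$, the element $\omega_1$ is a rational multiple of a unit $u$ such that $1-u$ has positive valuation. Subtracting a multiple of $\delta[u]$, we get
\[
\eps=\eps_x+\delta p_x\qquad\text{with }\eps_x\in\Lambda^2(\cO_x),\quad p_x=(\beta_x,\eps-\eps_x)\in\cP_2(K).
\]
We do the same for $\eps'$.

Let $U=C\setminus Z$ be a dense open set over which $\eps$, $\eps'$ and $p=(\beta,\eps\eps')$ are defined. By excision, the cohomology ring of $C$ is computed by the triples
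\[
(f,g,k)\in\cA^i(U)\times\prod_{x\in Z}\cA^i(\cO_x)\times\prod_{x\in Z}\cA^{i-1}(K),
\]
with differential $(df,dg,f-g-dk)$ and product $(ff',gg',kf'+(-1)^igk')$. The cocycle $(\eps,\eps_x,\beta_x)$ represents the class of $\eps$, because it does so at the generic point. Multiplying it by the cocycle for $\eps'$ and subtracting $d(\beta,0,0)$, we find that $\eps\cup\eps'$ is represented by
\[
\bigl(0,\ \eps_x\eps'_x,\ \beta_x\eps'+\eps_x\beta'_x-\beta\bigr).
\]
This is a sum of classes supported at the points of $Z$. Up to sign, the class at $x$ is the one attached to $p-p_x\eps'-\eps_xp'_x$, an element of $\cP_4(K)$ whose image under $\delta$ is $\eps_x\eps'_x$. By Lemma~\ref{lem res}(iii),
\[
\pr_*(\eps\cup\eps')=\pm\sum_{x\in Z}\partial_x(p-p_x\eps'-\eps_xp'_x).
\]
The last two terms in the bracket contribute nothing, by \eqref{eq sp}.
\end{proof}

\section{Symbols on the universal elliptic curve}\label{sec ell}

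From now on $F$ is an algebraic closure of $\Q(Y(N))$, the curve $C$ is the fibre $E$ of $\mathcal E$ over $F$, and $T=E[N]$. The restriction map $H^2(Y(N),3)\to H^2(F,3)$ is injective: this follows from the localisation sequence, the vanishing of $K_4\otimes\Q$ of number fields, and a transfer argument. De Jeu's map is natural in the field, so it suffices to prove Theorem~\ref{main 1} in $H^2(F,3)$.

We write $\av_t$ for the average over $t\in T$. Let $W$ be the group of automorphisms $z\mapsto\pm z+t$ of $E$, with $t\in T$.

\subsection{The Eisenstein symbol}\label{sec Eis}

There is a unique family $(f_x)_{x\in T}$ in $\Lambda^1(K)$ such that $f_x$ is the translate of $f_0$ by $x$ and
\[
\operatorname{div}f_x=(x)-\av_t\,(t),\qquad\sum_{x\in T}f_x=0.
\]
By uniqueness, $[-1]^*f_x=f_{-x}$. To make these functions explicit, put for $r\in\Q^2$
\[
\vartheta_r(z)=q^{(r_1^2-r_1+1/6)/2}\,e(r_1z)\prod_{n\ge0}\bigl(1-q^{n+r_1}e(z+r_2)\bigr)\bigl(1-q^{n+1-r_1}e(-z-r_2)\bigr).
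\]
Up to roots of unity, $\vartheta_r$ depends only on $r$ modulo $\Z^2$, and the ratio $\vartheta_r(z+t_1\tau+t_2)/\vartheta_{r+t}(z)$ does not depend on $r$. Therefore $f_x$ is the class of $\vartheta_{-x}\prod_{t\in T}\vartheta_t^{-1/N^2}$. For $r\ne0$ and $0\le r_1<1$, the value $\vartheta_r(0)$ is the Siegel function $g_r$. As in \cite{Bru20}, $g_0$ is the constant function $1$.

Choose a uniformiser $\varpi$ at the origin, and let $\gamma_x\in\Lambda^1(F)$ be the value at $0$ of $f_{-x}-\ord_0(f_{-x})\varpi$. Then
\begin{equation}\label{eq gamma}
\gamma_{-x}=\gamma_x,\qquad\text{and}\qquad\gamma_x-\gamma_y=g_x-g_y\quad\text{for }x,y\ne0.
\end{equation}
Using the translates of $\varpi$ as uniformisers, we find for $s\in T$
\begin{equation}\label{eq cs}
c_s(x,y):=\partial_s(f_xf_y)=(\mathbf 1_{s=y}-N^{-2})\gamma_{s-x}-(\mathbf 1_{s=x}-N^{-2})\gamma_{s-y}.
\end{equation}
In particular $\sum_sc_s(x,y)=0$. It follows that all tame symbols of
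\[
\eps_a=\av_t f_{t+a}f_t\in\Lambda^2(K)
\]
vanish. This element is invariant under translation by $T$, and $[-1]^*\eps_a=\eps_{-a}=-\eps_a$.

Beilinson's Eisenstein symbol of a degree zero divisor supported on $T$ is obtained, up to a normalising constant, as follows \cite{Bei86,SS91}. One takes the symbol formed by a function with that divisor and by $f_0$, averages it over translations, and keeps the part which is odd under $[-1]$. For the divisor $(a)-(0)$, this gives $\eps_a$. The normalisation of \cite{Bru17,Wan20}, which is the one used in Brunault's conjecture, is that $\Eis^n(a)$ has residue $\pm B_{n+2}(a_1)$ at the cusp $\infty$, where the uniformiser is $q^{1/N}$. For instance $\Eis^0(a)=\frac2Ng_a$.

\begin{lem}\label{lem Eis}
We have $\Eis^1(a)=\pm\frac3N\eps_a$ in $H^2(E,2)$, with a sign independent of $a$.
\end{lem}

\begin{proof}
The logarithmic $2$-form attached to $\eps_a$ has no poles along $T$. As $q\to0$, it therefore tends to a constant multiple of $\dlog q\wedge\dlog e(z)$, and we may compute the constant by letting $e(z)\to0$ afterwards. The element $\eps_a$ is unchanged when all the $f_x$ are multiplied by a common factor. So we may replace $f_{-r}$ by the leading term $q^{B_2(r_1)/2}e(z)^{\{r_1\}}$ of $\vartheta_r$, where $\{\,\cdot\,\}$ is the fractional part. The constant is then
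\[
\frac1{2N}\sum_{\rho\in\frac1N\Z/\Z}B_2(\rho)\bigl(\{\rho+a_1\}-\{\rho-a_1\}\bigr).
\]
With $\rho,a_1\in[0,1)$, the bracket equals $2a_1-\mathbf 1_{\rho\ge1-a_1}-\mathbf 1_{\rho<a_1}$. The term $2a_1$ contributes $a_1/(6N^2)$. The two indicator functions give the trapezoidal sum for $\int_0^{a_1}B_2$, which equals $\frac13B_3(a_1)+a_1/(6N^2)$. The constant is thus $-\frac13B_3(a_1)$, and the residue with respect to $q^{1/N}$ is $-\frac N3B_3(a_1)$.
\end{proof}

\subsection{The trace}

For $\omega\in\Lambda^n(K)$, let $\langle\omega\rangle$ be the average of $\omega$ under $W$. Note that
\begin{equation}\label{eq av0}
\langle f_x\rangle=0,\qquad\langle f_xf_y\rangle=0,\qquad\langle\eps_af_x\rangle=0,\qquad\langle\eps_af_xf_y\rangle=\eps_a\eps_{x-y}.
\end{equation}

\begin{definition}
We call $\omega\in\Lambda^n(K)$ \emph{traceable} if $\langle\omega\rangle=\delta p$ for some $p\in\cP_n(K)$. Its \emph{trace} is then $h(\omega)=\partial p\in\cP_{n-1}(F)$.
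\end{definition}

The trace is $W$-invariant and left $\Lambda(F)$-linear. For $p\in\cP_2(K)$ and $s\in E(F)$, let $p(s)$ be the average of $\spe_{w^{-1}s}(w^*p)$ over $w\in W$. Averaging \eqref{eq sp} gives
\begin{equation}\label{eq h}
h(\delta p\cdot\omega)=\sum_{s\in E(F)}p(s)\,\partial_s\omega.
\end{equation}
Moreover $[u](s)=[u(s)]$ if $u(s)\ne0,1,\infty$.

\begin{lem}\label{lem B}
The product $\eps_a\eps_b$ is traceable, and $H(a,b):=h(\eps_a\eps_b)$ satisfies
\[
H(a,b)=\pm\frac{N^2}9\Eis^{0,0,1}(a,b),
\]
with a universal sign.
\end{lem}

\begin{proof}
The divisor of $\wp(z)-\wp(z')$ shows that the sum of the graphs of $[1]$ and $[-1]$ is linearly equivalent to $2(\{0\}\times E)+2(E\times\{0\})$. The class $\omega=\eps_a\cup\eps_b$ is even, so $\omega=\pr^*0^*\omega+0_*\pr_*\omega$. Here $0^*\omega=0$, because $\eps_a$ is odd. Thus $\omega$ vanishes at the generic point, and $\eps_a\eps_b=\langle\eps_a\eps_b\rangle$ is traceable by \eqref{eq P}. Now apply Proposition~\ref{pro cup} and Lemma~\ref{lem Eis}.
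\end{proof}

\subsection{The four-point identity}

\begin{pro}\label{pro four}
For $x,y,z,w\in T$, the products $f_xf_yf_z$ and $f_xf_yf_zf_w$ are traceable. Putting $\theta(x,y,z)=h(f_xf_yf_z)\in\cP_2(F)$, we have
\begin{equation}\label{eq four}
h(f_xf_yf_zf_w)=H(x-y,z-w)+M(x,y;z,w)+M(z,w;x,y)
\end{equation}
in $\cP_3(F)$, where
\[
M(x,y;z,w)=\gamma_{x-y}\bigl(\theta(y,z,w)-\theta(x,z,w)\bigr)+\av_s\,(\gamma_{s-y}-\gamma_{s-x})\,\theta(s,z,w).
\]
\end{pro}

\begin{proof}
Following Bloch \cite{Blo00}, we correct $f_xf_y$ by symbols with a constant entry:
\[
\omega=f_xf_y-\eps_{x-y}-\sum_{s\in T}c_s(x,y)f_s.
\]
Since $\sum_sc_s(x,y)=0$, all tame symbols of $\omega$ vanish, and $\omega$ defines a class in $H^2(E,2)$. Translations by $T$ act trivially on this group, as their graphs are equal to the diagonal in $\mathrm{CH}^1(E\times E)\otimes\Q$. But the average of $\omega$ over these translations is zero. Hence the class of $\omega$ vanishes, and $\omega=\delta p$ for some $p\in\cP_2(K)$.

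By \eqref{eq av0} we have $\langle\omega f_z\rangle=\langle f_xf_yf_z\rangle$. So triple products are traceable, and \eqref{eq h} gives
\[
\theta(x,y,z)=p(z)-\av_s p(s).
\]
Using \eqref{eq h} again, together with $\sum_sc_s(z,w)=0$, we get
\[
h(\omega f_zf_w)=\sum_{s\in T}p(s)\,c_s(z,w)=\sum_{s\in T}c_s(z,w)\,\theta(s,x,y).
\]
On the other hand,
\[
f_xf_yf_zf_w=\eps_{x-y}f_zf_w+\sum_{s\in T}c_s(x,y)f_sf_zf_w+\omega f_zf_w.
\]
All terms on the right are traceable, and the first has trace $H(x-y,z-w)$ by \eqref{eq av0}. Finally, $\sum_sc_s(x,y)\theta(s,z,w)=M(x,y;z,w)$ by \eqref{eq cs}.
\end{proof}

\section{The Goncharov cocycle in terms of triple symbols}\label{sec tri}

Let us recall Brunault's cocycle. For $w,x,y,z$ distinct in $T/\pm1$, put
\[
u(w,x,y,z)=\frac{(\wp(y)-\wp(w))(\wp(z)-\wp(x))}{(\wp(y)-\wp(x))(\wp(z)-\wp(w))},
\]
with $\wp(0)=\infty$. Write $\{w,x,y,z\}$ for $\{u(w,x,y,z)\}_2$, and let this symbol be zero when two of the indices agree up to sign. Define
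\begin{multline}\label{eq Sigma}
\Sigma(a,b)=\av_t\,\{0,t,a-t,b+t\}\\
-\frac14\av_{t,y}\bigl(\{0,a,c+2t,y\}+\{0,c,b+2t,y\}+\{0,b,a+2t,y\}\bigr).
\end{multline}
By \cite[Theorem~3.3]{Bru20}, the map $\{u\}_2\mapsto u\wedge(1-u)$ sends $\Sigma(a,b)$ to $g_a\wedge g_b+g_b\wedge g_c+g_c\wedge g_a$. The cocycle is
\[
\tilde\xi(a,b)=\Sigma(a,b)\otimes\frac{g_b}{g_a}.
\]

The function $\theta$ of Proposition~\ref{pro four} is alternating and $W$-invariant. The next computation uses nothing else, and will serve again in Section~\ref{sec reg}. So let $\theta$ be any alternating $W$-invariant function on $T^3$ with values in a $\Q$-vector space. The reflection $s\mapsto y+z-s$ exchanges $y$ and $z$, whence
\begin{equation}\label{eq mean}
\av_s\theta(s,y,z)=0.
\end{equation}
Put
\begin{align*}
\psi(x,y,z)&=\theta(x,y,z)+\theta(-x,y,z)+\theta(x,-y,z)+\theta(x,y,-z),\\
\theta[w,x,y,z]&=\psi(x,y,z)-\psi(w,y,z)-\psi(x,w,z)-\psi(x,y,w).
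\end{align*}
Both functions are alternating, and even in each variable. In particular they vanish when two arguments agree up to sign.

\begin{lem}\label{lem linear}
If each symbol $\{w,x,y,z\}$ in \eqref{eq Sigma} is replaced by $\theta[w,x,y,z]$, the result is $\theta(0,a,-b)$.
\end{lem}

\begin{proof}
Put $\chi(x,y)=\av_t\theta(0,x,y+2t)$. This function is even in $x$ and depends only on the class of $y$ modulo $2T$. The reflection $s\mapsto x-s$ gives $\chi(x,y)=-\chi(x,x-y)$.

The substitution $t\mapsto-t-x-y$ shows that $\av_t\psi(0,t+x,t+y)=0$. Therefore
\begin{align*}
\av_t\theta[0,t,a-t,b+t]&=\av_t\psi(t,t-a,t+b)\\
&=\theta(0,-a,b)+\av_t\bigl(\theta(a-2t,0,-c)\\
&\qquad\qquad+\theta(0,a-2t,b)+\theta(0,-a,-b-2t)\bigr)\\
&=\theta(0,a,-b)+\chi(c,a)-\chi(b,a)+\chi(a,b)\\
&=\theta(0,a,-b)-\chi(c,b)-\chi(b,a)-\chi(a,c).
\end{align*}
By \eqref{eq mean}, we also have
\[
\av_{t,y}\theta[0,a,c+2t,y]=-\av_t\psi(0,a,c+2t)=-4\chi(a,c),
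\]
and likewise for the two other double averages. The terms in $\chi$ cancel.
\end{proof}

We return to the function $\theta(x,y,z)=h(f_xf_yf_z)$.

\begin{lem}\label{lem cross}
For $w,x,y,z$ distinct in $T/\pm1$, we have $[u(w,x,y,z)]=\theta[w,x,y,z]$.
\end{lem}

\begin{proof}
Put $\phi_x=f_x+f_{-x}$, so that
\[
2\,\theta[w,x,y,z]=h\bigl((\phi_x-\phi_w)(\phi_y-\phi_w)(\phi_z-\phi_w)\bigr).
\]
Consider the function $u=u(w,x,y,\,\cdot\,)$ on $E$. Comparing divisors, the classes of $u$ and $1-u$ in $\Lambda^1(K)$ differ from $\phi_x-\phi_w$ and $\phi_y-\phi_w$ by constants. Let $z'$ be another point of $T$ different from $\pm w,\pm x,\pm y$. By \eqref{eq av0}, the constants do not contribute to the trace of $\delta[u]\cdot(\phi_z-\phi_{z'})$. So \eqref{eq h} gives
\[
2\,\theta[w,x,y,z]-2\,\theta[w,x,y,z']=2\,[u(w,x,y,z)]-2\,[u(w,x,y,z')].
\]
Thus the difference $\Delta(w,x,y,z)$ of the two sides in the lemma does not depend on $z$. Being alternating, $\Delta$ is unchanged when any one argument is replaced by an unused element of $T/\pm1$. Since $N\ge3$, there is a fifth element $v$, and
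\[
\Delta(w,x,y,z)=\Delta(w,x,y,v)=\Delta(w,x,z,v)=\Delta(w,x,z,y)=-\Delta(w,x,y,z).\qedhere
\]
\end{proof}

\begin{pro}\label{pro xi}
For all $a,b\in T$, we have $\varphi(\tilde\xi(a,b))=(\gamma_b-\gamma_a)\,\theta(0,a,-b)$.
\end{pro}

\begin{proof}
By Lemmas~\ref{lem linear} and \ref{lem cross}, the image of $\Sigma(a,b)$ in $\cP_2(F)$ is $\theta(0,a,-b)$. If $a$ or $b$ is zero, this element vanishes. Otherwise we conclude by \eqref{eq gamma}.
\end{proof}

\section{Getting to the Beilinson element}\label{sec comp}

The identity \eqref{eq four} contains both the classes we want to compare, but also some averaged terms. We eliminate these by using that its left-hand side is alternating in all four points. Put
\[
A(a,b)=\av_s\gamma_{s-a}\,\theta(s,b,0),\qquad S(a,b)=A(a,b)+A(b,a),\qquad\overline H(a)=\av_tH(a+t,t).
\]
We have $A(a,0)=0$, and the reflection $s\mapsto a-s$ gives $A(a,a)=-A(0,a)$. Hence
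\begin{equation}\label{eq S}
S(a,0)=A(0,a),\qquad S(a,a)=-2S(a,0),\qquad S(0,0)=0.
\end{equation}

\begin{lem}\label{lem two}
For all $a,b\in T$, we have
\begin{align}
H(a,b)+(\gamma_b-\gamma_a)\,\theta(0,a,b)&=S(a,b)-S(a,0)-S(b,0),\label{eq first}\\
H(a,b)+\overline H(a-b)&=-2S(a,b).\label{eq second}
\end{align}
\end{lem}

\begin{proof}
Take $(x,y,z,w)=(a,0,b,0)$ in \eqref{eq four}. The left-hand side vanishes, and
\[
M(a,0;b,0)=-\gamma_a\,\theta(0,a,b)+A(0,b)-A(a,b).
\]
Adding the same expression with $a$ and $b$ exchanged, we get \eqref{eq first}.

Next take $(x,y,z,w)=(a,b+t,0,t)$ and average over $t$. Since $f_af_{b+t}f_0f_t=-f_af_0f_{b+t}f_t$, the left-hand side becomes $-h(f_af_0\eps_b)=-H(a,b)$. The first term on the right becomes $\overline H(a-b)$. The four double averages over $s$ and $t$ vanish by \eqref{eq mean}: with the index of $\gamma$ held fixed, and after translating by $-t$ if necessary, $t$ occurs in exactly one argument of $\theta$. The four remaining terms can be rewritten, using the symmetries of $\theta$, as
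\begin{align*}
\gamma_{a-b-t}\,\theta(b+t,0,t)&=\gamma_{(b+t)-a}\,\theta(b+t,b,0),\\
-\gamma_{a-b-t}\,\theta(a,0,t)&=\gamma_{(a-t)-b}\,\theta(a-t,a,0),\\
\gamma_t\,\theta(t,a,b+t)&=\gamma_{(a-t)-a}\,\theta(a-t,b,0),\\
-\gamma_t\,\theta(0,a,b+t)&=\gamma_{(b+t)-b}\,\theta(b+t,a,0).
\end{align*}
Their averages add up to $2S(a,b)$, which proves \eqref{eq second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main 1}]
Put $b=a$ in Lemma~\ref{lem two}. In view of \eqref{eq S}, we get
\[
H(a,a)=-4S(a,0)\qquad\text{and}\qquad H(a,a)+\overline H(0)=4S(a,0).
\]
So $8S(a,0)=\overline H(0)$ does not depend on $a$, and taking $a=0$ shows that $S(a,0)=0$ for all $a$. Since $\eps_0=0$, the case $b=0$ of \eqref{eq second} now gives $\overline H(a)=0$ for all $a$. Thus \eqref{eq second} reduces to $S(a,b)=-\frac12H(a,b)$, and \eqref{eq first} becomes
\[
(\gamma_b-\gamma_a)\,\theta(0,a,b)=-\tfrac32H(a,b).
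\]
We replace $b$ by $-b$ and use Proposition~\ref{pro xi}, obtaining
\begin{equation}\label{eq key}
\varphi(\tilde\xi(a,b))=\tfrac32H(a,b).
\end{equation}
By Proposition~\ref{pro DJ} and Lemma~\ref{lem B}, it follows that
\[
\xi(a,b)=\pm3H(a,b)=\pm\frac{N^2}3\Eis^{0,0,1}(a,b).\qedhere
\]
\end{proof}

Each family now inherits the relations which are visible on the other.

\begin{cor}
For $a+b+c=0$ in $T$, we have $\xi(a,-b)=-\xi(a,b)$, $\Eis^{0,0,1}(a,a)=0$, and
\[
\Eis^{0,0,1}(a,b)+\Eis^{0,0,1}(b,c)+\Eis^{0,0,1}(c,a)=0.
\]
\end{cor}

\begin{proof}
The first relation comes from $\eps_{-b}=-\eps_b$. The others come from Proposition~\ref{pro xi}, since $\theta(0,a,-b)=\theta(0,b,-c)=\theta(0,c,-a)$.
\end{proof}

\section{The Goncharov regulator on the boundary}\label{sec reg}

We go back to multiplicative notation, and let the level vary. Let $D$ be the Bloch--Wigner dilogarithm, and put
\begin{align*}
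\eta(f\wedge g)&=\log|f|\darg g-\log|g|\darg f,\\
\alpha(f\wedge g)&=\log|g|\dlog|f|-\log|f|\dlog|g|.
\end{align*}
Goncharov's regulator \cite{Gon02} is given by
\[
r_3(2)(\{f\}_2\otimes g)=-D(f)\darg g+\tfrac13\log|g|\,\alpha(f\wedge(1-f)).
\]
We have $dD(f)=\eta(f\wedge(1-f))$ and $d\cL_3(f)=r_3(2)(\{f\}_2\otimes f)$.

Write $D_{a,b}$ for the function $D(\Sigma(a,b))$ on the upper half-plane. With $v=g_b/g_a$ and $w=g_c/g_a$, the regulator form of $\tilde\xi(a,b)$ is
\begin{equation}\label{eq r}
r_{a,b}=-D_{a,b}\darg v+\tfrac13\log|v|\,\alpha(v\wedge w),
\end{equation}
and $dD_{a,b}=\eta(v\wedge w)$. The integral $\cG(a,b)$ converges absolutely, and $\sigma^*r_{a,b}=r_{a\sigma,b\sigma}$ \cite{Bru20}. Therefore
\begin{equation}\label{eq J}
\cG(a,b)=J(a,b)-J(a\sigma,b\sigma),\qquad\text{where }J(a,b)=\int_i^{i\infty}r_{a,b}.
\end{equation}
We shall use two results of Brunault and Zudilin on generic pairs: the formula \eqref{eq main 2} \cite[Theorem~1]{BZ23}, and the vanishing of $D_{a,b}$ at the cusp $\infty$ \cite[Section~5.1]{BZ23}.

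\subsection{The dilogarithm term}

\begin{lem}\label{lem D}
The function $D_{a,b}$ depends only on $a,b\in(\Q/\Z)^2$, and not on $N$. It is bounded by an absolute constant, is antisymmetric in $a$ and $b$, and vanishes if one of $a,b,c$ is zero. For fixed $\tau$, it is continuous in $(a,b)$ on the set where $a,b,c\ne0$.
\end{lem}

\begin{proof}
The bound is clear from \eqref{eq Sigma}. On $E_\tau=\C/(\Z\tau+\Z)$, consider the Green function $\ell(r_1\tau+r_2)=\log|g_r(\tau)|$, where $g_r$ is defined by the same product for real $r$. It is even, has a logarithmic singularity at $0$, and has constant Laplacian elsewhere. Let $\ell_x$ be its translate by $x$, and put
\[
\theta_\tau(x,y,z)=-\frac1\pi\int_{E_\tau}\ell_z\,d\ell_x\wedge d\ell_y.
\]
This function is $W$-invariant, alternating by Stokes' formula, and continuous on triples of distinct points.

Let $u=u(x_0,x,y,\,\cdot\,)$, and let $k$ be an elliptic function with $\log|k|=\ell_z+\ell_{-z}-\ell_{x_0}-\ell_{-x_0}$. Up to constants, $\log|u|$ and $\log|1-u|$ are given by the same expression, with $z$ replaced by $x$ and $y$ respectively. We have $d{*}dD(u)=-2\dlog|u|\wedge\dlog|1-u|$, so Green's formula gives
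\[
4\pi D(u(x_0,x,y,z))=-2\int_{E_\tau}\log|k|\,\dlog|u|\wedge\dlog|1-u|=4\pi\,\theta_\tau[x_0,x,y,z].
\]
By Lemma~\ref{lem linear}, we get $D_{a,b}(\tau)=\theta_\tau(0,a,-b)$. The remaining assertions follow.
\end{proof}

In particular $r_{a,b}$ is independent of the level and symmetric in $a,b$, and it vanishes if one of $a,b,c$ is zero.

\subsection{The $L$-value term}

Put $\ct(t)=\cot(\pi t)$ for $t\ne0$ in $\R/\Z$, and $\ct(0)=0$. Define
\[
\Pi(a,b)=-\frac\pi2\bigl(\ct(a_1)B_3(b_1)\lambda(a_2)+\ct(b_1)B_3(a_1)\lambda(b_2)\bigr).
\]

\begin{lem}\label{lem L}
The function $3\pi^2L'(P_{a,b},-1)-\Pi(a,b)+\Pi(a\sigma,b\sigma)$ on $(\Q/\Z)^4$ extends to a continuous function $L^{\mathrm c}(a,b)$ on $(\R/\Z)^4$.
\end{lem}

\begin{proof}
The transformation of $G_x$ under $\sigma$ \cite[Lemme~3.10]{Bru17} reads
\begin{gather*}
G_x(iy)=\frac{\ct(x_1)+\ct(x_2)}{2y}+\widetilde G_x(y),\\
\widetilde G_x(y)=\frac2y\sum_{m,n\ge1}\sin\bigl(2\pi(mx_1+nx_2)\bigr)e^{-2\pi mn/y},
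\end{gather*}
for every $x\in(\Q/\Z)^2$. The function $\widetilde G_x(y)$ is continuous in $x\in(\R/\Z)^2$. Uniformly in $x$, it decays exponentially as $y\to0$, and is $O(\log y)$ as $y\to\infty$. Integrating term by term and using $\sum_{m\ge1}\sin(2\pi mt)/m^3=\frac23\pi^3B_3(t)$, we find
\[
\int_0^\infty\widetilde G_x(y)\,\frac{dy}{y^3}=\frac13\bigl(B_3(x_1)\lambda(x_2)+\lambda(x_1)B_3(x_2)\bigr).
\]
Now $3\pi^2L'(P_{a,b},-1)$ is $-\frac{3\pi}2$ times the value at $s=-1$ of the generalised Mellin transform $\int_0^\infty P_{a,b}(iy)y^{s-1}dy$, to which pure powers of $y$ do not contribute. Expand the two products in $P_{a,b}$. The terms with two factors $\widetilde G$ give a continuous function, by dominated convergence. By the last display, the terms with one such factor give $\Pi(a,b)-\Pi(a\sigma,b\sigma)$.
\end{proof}

It is asked in \cite[Section~11]{BZ23} whether $\cG$ can be interpolated continuously along the boundary. Lemma~\ref{lem L} and the generic case of \eqref{eq main 2} show that $\cG$ is not even bounded near it.

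\begin{cor}\label{cor pole}
Fix $a_2$, $b_1$ and $b_2$, with $a_2,b_1,b_2,a_2+b_2\ne0$. As $a_1\to0^+$, we have
\[
\cG(a,b)=-\frac{B_3(b_1)\lambda(a_2)}{2a_1}+O(1).
\]
\end{cor}

\subsection{Approaching the boundary}

Suppose that $a,b,c\ne0$. For small rational $s>0$, define a generic pair $(a^s,b^s)$ by the following rule, applied for $j=1$ and $j=2$. Add $s$ to those of $a_j,b_j$ which vanish. If neither vanishes but $c_j=0$, subtract $s$ from $a_j$. Put $\Phi=J-\Pi-\kappa$.

\begin{pro}\label{pro limit}
As $s\to0$, we have $\Phi(a^s,b^s)\to\Phi(a,b)$ and $\Phi(a^s\sigma,b^s\sigma)\to\Phi(a\sigma,b\sigma)$.
\end{pro}

\begin{proof}
We use the rule only for the first coordinates; of the second ones we use only that they converge. So the same argument proves both assertions, and we treat the first.

For nowhere vanishing functions $v,w$ on the half-line $\tau=iy$, $y\ge1$, put
\[
R(v,w)=\Bigl(\int_\tau^{i\infty}\eta(v\wedge w)\Bigr)\darg v+\tfrac13\log|v|\,\alpha(v\wedge w),
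\]
whenever the integral converges. Suppose that $v\wedge w=\sum_im_i\,u_i\wedge(1-u_i)$ modulo roots of unity, and that $\sum_im_iD(u_i)$ tends to $0$ at infinity. Then
\[
R(v,w)=\sum_im_i\,r_3(2)(\{u_i\}_2\otimes v).
\]
In particular $r_{a^s,b^s}=R(v,w)$, where $v$ and $w$ are now the units attached to $(a^s,b^s)$.

In the product defining each Siegel function, keep the leading power of $q$, and keep the factor whose $q$-exponent tends to zero with $s$, if there is one. Discard all other factors. This turns $v,w$ into functions $v^0,w^0$, and we put $R_s=R(v^0,w^0)$.

Because $a,b,c\ne0$, the factors that we kept stay away from zero. Hence $\log|v^0|$ and $\log|w^0|$ are $O(y)$, and the logarithmic derivatives of $v^0$ and $w^0$ are bounded. The logarithms of $v/v^0$ and $w/w^0$ decay exponentially, together with their derivatives. All these estimates are uniform in $s$. As $D_{a^s,b^s}$ is bounded, it follows that $r_{a^s,b^s}-R_s=O(e^{-\epsilon y})\,dy$ for some $\epsilon>0$, uniformly in $s$.

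For fixed $y$, the form $r_{a^s,b^s}$ tends to $r_{a,b}$, by \eqref{eq r} and Lemma~\ref{lem D}. The formulas below show that $R_s$ tends to zero for fixed $y$. By dominated convergence,
\[
J(a^s,b^s)=J(a,b)+\int_i^{i\infty}R_s+o(1).
\]
It remains to prove that
\begin{equation}\label{eq goal}
\kappa(a^s,b^s)+\Pi(a^s,b^s)-\Pi(a,b)-\int_i^{i\infty}R_s\longrightarrow\kappa(a,b).
\end{equation}
If $a_1,b_1,c_1\ne0$, then $v^0$ and $w^0$ are powers of $q$, so $R_s=0$ and \eqref{eq goal} is clear. By the symmetry in $a$ and $b$, three cases are left. We write $Q=q^s$.

\smallskip
\emph{Case 1: $a_1=0$ and $b_1=t\in(0,1)$.}
With $X=Qe(a_2^s)$, we have $v^0=Q^\rho/(1-X)$ and $w^0=Q^\mu v^0$, where
\[
\rho=\frac{B_2(t)-B_2(s)}{2s},\qquad\mu=\frac{B_2(t+s)-B_2(t)}{2s}=B_1(t)+\frac s2.
\]
Thus $v^0\wedge w^0=\mu\,X\wedge(1-X)$, and
\[
R_s=\mu\,d\bigl(\rho\,\cL_3(X)+\cL_3(1-X)\bigr).
\]
We have
\[
\mu\rho=\frac{B_3(t)}{2s}+\frac{B_1(t)}2+\frac{t^2-t}4+O(s).
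\]
The function $\cL_3$ is smooth near $e(a_2)$ and invariant under $X\mapsto1/\overline X$. So, for fixed $y$, the difference $\cL_3(X)-\lambda(a_2^s)$ and its $y$-derivative are $O(s^2)$. Moreover, the functional equation $\cL_3(z)+\cL_3(1-z)+\cL_3(1-1/z)=\zeta(3)$ gives $\cL_3(1-e(a_2))=\frac12(\zeta(3)-\lambda(a_2))$. Therefore
\[
\int_i^{i\infty}R_s=-\frac{B_3(t)}{2s}\lambda(a_2^s)+\frac{\zeta(3)}2B_1(t)-\frac{t^2-t}4\lambda(a_2)+o(1).
\]
On the other hand $\Pi(a,b)=0$, and
\begin{align*}
\Pi(a^s,b^s)&=-\frac{B_3(t)}{2s}\lambda(a_2^s)+o(1),\\
\kappa(a^s,b^s)&=-\frac{\zeta(3)}4\bigl(B_2(0)+B_2(t)\bigr)+\frac{\zeta(3)}2B_1(t)+o(1).
\end{align*}
This proves \eqref{eq goal}, since $t^2-t=B_2(t)-\frac16$.

\smallskip
\emph{Case 2: $c_1=0$ and $b_1=t\in(0,1)$.}
Here $a_1^s=-t-s$ and $c_1^s=s$. Put $Z=Qe(c_2^s)$, and let $\mu$ be as above. Then $v^0=Q^{-\mu}$, and $w^0$ is $1-Z$ times a power of $Q$. So $v^0\wedge w^0=-\mu\,Z\wedge(1-Z)$ and $R_s=\mu^2\,d\cL_3(Z)$. The integral of $R_s$ tends to $-B_1(t)^2\lambda(c_2)$. Since $\Pi$ and $\kappa-\kappa'$ are continuous at $(a,b)$, we obtain \eqref{eq goal}.

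\smallskip
\emph{Case 3: $a_1=b_1=0$.}
With $X=Qe(a_2^s)$ and $Y=Qe(b_2^s)$, we have
\[
v^0=\frac{1-Y}{1-X},\qquad w^0=Q^{3s/2}w_1,\qquad w_1=Q^{-1/2}\,\frac{1-XY}{1-X}.
\]
Since $\log|v^0|=O(Q)$, the form $R(v^0,Q)$ is $O(1)\,dQ$ on $0<Q<1$. Hence $R_s=R(v^0,w_1)+O(s)\,dQ$.

Put $u=-Xv^0$ and $u'=-v^0/Y$. Up to roots of unity,
\[
u=Qv^0,\qquad1-u=Q^{1/2}w_1,\qquad u'=Q^{-1}v^0,\qquad1-u'=Q^{-1/2}w_1.
\]
Writing $\delta u=u\wedge(1-u)$, we deduce that
\[
\delta u+\delta u'=2\,v^0\wedge w_1,\qquad\delta u-\delta u'=\delta(XY)-\delta X-\delta Y.
\]
At infinity $u\to0$ and $u'\to\infty$. As $\darg Q=0$, the form $r_3(2)(\{f\}_2\otimes Q)$ depends only on $\delta f$. Consequently
\begin{align*}
2R(v^0,w_1)&=r_3(2)\bigl(\{u\}_2\otimes u+\{u'\}_2\otimes u'-(\{u\}_2-\{u'\}_2)\otimes Q\bigr)\\
&=d\bigl(\cL_3(u)+\cL_3(u')+\cL_3(X)+\cL_3(Y)-\tfrac12\cL_3(XY)\bigr).
\end{align*}
For fixed $y$ and $s\to0$, the functions $u$ and $u'$ tend to $u_0=(1-e(b_2))/(1-e(-a_2))$ and to its complex conjugate, with $u_0\ne0,1,\infty$. So
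\[
\int_i^{i\infty}R_s\longrightarrow-\cL_3(u_0)-\tfrac12\lambda(a_2)-\tfrac12\lambda(b_2)+\tfrac14\lambda(c_2).
\]
Finally $\Pi(a,b)=0$, while $\Pi(a^s,b^s)\to-\frac14(\lambda(a_2)+\lambda(b_2))$ and $\kappa(a^s,b^s)\to-\frac13\zeta(3)$. This gives \eqref{eq goal} in the last case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main 2}]
By \eqref{eq J} and Lemma~\ref{lem L}, the formula \eqref{eq main 2} is equivalent to
\[
\Phi(a,b)-\Phi(a\sigma,b\sigma)=L^{\mathrm c}(a,b).
\]
It holds for generic pairs. By Proposition~\ref{pro limit} and the continuity of $L^{\mathrm c}$, it holds whenever $a,b,c\ne0$.

If one of $a,b,c$ is zero, then $\cG(a,b)=0$, and we must check that the right-hand side of \eqref{eq main 2} vanishes. For $a=0$ or $b=0$, we have $P_{a,b}=0$ and $\kappa(a,b)=\kappa(a\sigma,b\sigma)=-\zeta(3)/12$. For $a\ne0$, we have
\[
P_{a,-a}=-P_{a,a}\qquad\text{and}\qquad\kappa(a,a)+\kappa(a,-a)=\frac{\zeta(3)}{12}.
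\]
The second identity follows from $B_1(a_1)^2-B_2(a_1)=\frac1{12}$ if $a_1\ne0$, and from $\cL_3(z)+\cL_3(-z)=\frac14\cL_3(z^2)$ if $a_1=0$. So the right-hand side of \eqref{eq main 2} takes opposite values at $(a,a)$ and $(a,-a)$. If $2a=0$, these values coincide and hence vanish. If $2a\ne0$, the value at $(a,a)$ is $\cG(a,a)=0$, by the case already treated.

The last assertion follows from Wang's formula $\frac{N^2}6\mathcal B(a,b)=3\pi^2L'(P_{a,b},-1)$, which holds for all $a,b\ne0$; see \cite[Example~6.1.5]{Wan20} and \cite[Section~10]{BZ23}.
\end{proof}

\begin{example}
Let $a=(0,\frac12)$ and $b=(\frac12,\frac12)$. Then $P_{a,b}=0$, and Theorem~\ref{main 2} gives $\cG(a,b)=(\frac5{192}-\frac1{24})\zeta(3)=-\frac1{64}\zeta(3)$. This can be checked directly. The unit $U=u(0,c,b,a)$ satisfies $U=(g_b/g_a)^4$ and $1-U=(g_c/g_a)^4$ up to roots of unity, and $r_{a,b}=\frac1{64}\,d\cL_3(U)$. Along the imaginary axis, $U$ runs from $1$ to $\infty$.
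\end{example}

\section{Conclusion}

Theorem~\ref{main 1} implies that $\xi(a,b)$ and $\pm\frac{N^2}3\Eis^{0,0,1}(a,b)$ have the same image in every realisation. This includes the comparison in Deligne--Beilinson cohomology anticipated in \cite[Section~11]{BZ23}, and the comparison of the $p$-adic regulator classes.

The proof also accounts for the constants. The factor $N^2/6$ of \cite{BZ23} is the product of the $\frac32$ in \eqref{eq key} and the square of the factor $N/3$ from Lemma~\ref{lem Eis}. The further factor $2$ in Theorem~\ref{main 1} comes from the two coordinates in De Jeu's construction.

Our averaging arguments require rational coefficients, and we say nothing about integral refinements. We also leave open whether the Beilinson elements in $K^{(n)}_{2n-2}(Y(N))$, for $n\ge4$, can be expressed through modular units in a similar way.

\begin{thebibliography}{99}

\bibitem{Bei86}
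\textsc{A.\,A.~Beilinson}, Higher regulators of modular curves, in: \emph{Applications of algebraic $K$-theory to algebraic geometry and number theory}, Contemp. Math. \textbf{55} (Amer. Math. Soc., 1986), 1--34.

\bibitem{Blo00}
\textsc{S.~Bloch}, \emph{Higher regulators, algebraic $K$-theory, and zeta functions of elliptic curves}, CRM Monogr. Ser. \textbf{11} (Amer. Math. Soc., 2000).

\bibitem{Bol23}
\textsc{V.~Bolbachan}, Chow dilogarithm and strong Suslin reciprocity law, \emph{J. Algebraic Geom.} \textbf{32} (2023).

\bibitem{Bru17}
\textsc{F.~Brunault}, R\'egulateurs modulaires explicites via la m\'ethode de Rogers--Zudilin, \emph{Compos. Math.} \textbf{153} (2017), 1119--1152.

\bibitem{Bru20}
\textsc{F.~Brunault}, On the $K_4$ group of modular curves, arXiv:2009.07614v3.

\bibitem{Bru23}
\textsc{F.~Brunault}, On the Mahler measure of $(1+x)(1+y)+z$, arXiv:2305.02992.

\bibitem{BZ23}
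\textsc{F.~Brunault} and \textsc{W.~Zudilin}, Modular regulators and multiple Eisenstein values, arXiv:2303.15554.

\bibitem{CD19}
\textsc{D.-C.~Cisinski} and \textsc{F.~D\'eglise}, \emph{Triangulated categories of mixed motives}, Springer Monogr. Math. (Springer, 2019).

\bibitem{GM99}
\textsc{H.~Gangl} and \textsc{S.~M\"uller-Stach}, Polylogarithmic identities in cubical higher Chow groups, in: \emph{Algebraic $K$-theory}, Proc. Sympos. Pure Math. \textbf{67} (Amer. Math. Soc., 1999), 25--40.

\bibitem{Gon02}
\textsc{A.\,B.~Goncharov}, Explicit regulator maps on polylogarithmic motivic complexes, in: \emph{Motives, polylogarithms and Hodge theory, Part I} (Int. Press, 2002), 245--276.

\bibitem{Gon08}
\textsc{A.\,B.~Goncharov}, Euler complexes and geometry of modular varieties, \emph{Geom. Funct. Anal.} \textbf{17} (2008), 1872--1914.

\bibitem{Gon19}
\textsc{A.\,B.~Goncharov}, Hodge correlators, \emph{J. Reine Angew. Math.} \textbf{748} (2019), 1--138.

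\bibitem{Jeu95}
\textsc{R.~de Jeu}, Zagier's conjecture and wedge complexes in algebraic $K$-theory, \emph{Compositio Math.} \textbf{96} (1995), 197--247.

\bibitem{Jeu96}
\textsc{R.~de Jeu}, On $K_4^{(3)}$ of curves over number fields, \emph{Invent. Math.} \textbf{125} (1996), 523--556.

\bibitem{Jeu00}
\textsc{R.~de Jeu}, Towards regulator formulae for the $K$-theory of curves over number fields, \emph{Compositio Math.} \textbf{124} (2000), 137--194.

\bibitem{Lur17}
\textsc{J.~Lurie}, \emph{Higher algebra}, manuscript (2017).

\bibitem{Rio10}
\textsc{J.~Riou}, Algebraic $K$-theory, $\mathbf A^1$-homotopy and Riemann--Roch theorems, \emph{J. Topol.} \textbf{3} (2010), 229--264.

\bibitem{Rud21}
\textsc{D.~Rudenko}, The strong Suslin reciprocity law, \emph{Compos. Math.} \textbf{157} (2021), 649--676.

\bibitem{SS91}
\textsc{N.~Schappacher} and \textsc{A.\,J.~Scholl}, The boundary of the Eisenstein symbol, \emph{Math. Ann.} \textbf{290} (1991), 303--321.

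\bibitem{Wan20}
\textsc{W.~Wang}, \emph{Regularized integrals and $L$-functions of modular forms via the Rogers--Zudilin method}, PhD thesis (\'Ecole normale sup\'erieure de Lyon, 2020).

\end{thebibliography}
\end{document}
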